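\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\U{\mathcal{U}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\CO{\mathcal{O}}
\def\CA{\mathcal{A}}
\def\CS{\mathcal{S}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\fb{\mathfrak{b}}
\def\fp{\mathfrak{p}}
\def\e{\varepsilon}
\def\ph{\varphi}
\def\la{\lambda}
\def\bpi{{\boldsymbol{\pi}}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{BGG resolutions of MacMahon modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modules of quantum toroidal $\gl_1$ spanned by plane partitions with a pit and arbitrary asymptotics, and lift their character formula to a resolution, as conjectured by Bershtein, Feigin and Merzon. The resolution comes from an exact functor on category $\CO$ of $\gl(n|m)$, which takes Verma modules to tensor products of Fock modules.
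\end{abstract}

\maketitle

\section{Introduction}

Choose $q_1,q_2,q_3\in\C^\times$ with product 1, generating a free abelian group $\Gamma$ of rank 2, and let $\U$ be the quantum toroidal algebra of $\gl_1$ with these parameters. We will compare two families of $\U$--modules:

\begin{itemize}[leftmargin=*]
\item the Fock modules $\F_1(u)$ and $\F_2(u)$, whose bases are indexed by partitions

\item the MacMahon modules $\N^{n,m}_{\mu,\nu,\la}(v)$ of \cite{FJMM1}, whose bases are indexed by the plane partitions $P$ such that:
\begin{equation}\label{eqn:pit}
P_{n+1,m+1}=0,\quad \lim_{j\to\infty}P_{ij}=\nu_i,\quad \lim_{i\to\infty}P_{ij}=\mu_j,\quad P_{ij}=\infty\Leftrightarrow(i,j)\in\la
\end{equation}
\end{itemize}

\noindent Here $\nu$ and $\mu$ are partitions with at most $n$ and $m$ parts, and $\la_{n+1}\leq m$. An automorphism of $\U$ rescales $v$, so we take $v=1$ unless it is displayed.

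Write $\bar\la_i=\la_i-i+1$, and likewise for $\mu,\nu$. For $a\in\Z^n$ and $b\in\Z^m$, let:
\begin{equation}\label{eqn:fab}
\F(a|b)=\bigotimes_{i=1}^n\F_1\left(q_2^{a_i}q_3^{\bar\nu_i}\right)\otimes\bigotimes_{j=1}^m\F_2\left(q_1^{1-b_j}q_3^{\bar\mu_j}\right)
\end{equation}
graded so that its lowest vector has degree:
\begin{equation}\label{eqn:degree}
D(a|b)=\sum_{j=1}^m\left(\bar\mu_jb_j+\frac{b_j(b_j-1)}2\right)-\sum_{i=1}^n\bar\nu_ia_i
\end{equation}
Call an $n$--element set $I\subset\Z_{>0}$ \underline{admissible} if it contains every $i$ such that $\bar\la_i>m-n$. To such a set, we attach:

\begin{itemize}[leftmargin=*]
\item the decreasing list $a^I$ of the numbers $\bar\la_i$ with $i\in I$

\item the increasing list $b^I$ of the $m$ integers $\leq m-n$ which do not lie in $\{\bar\la_i\}_{i\notin I}$

\item the length $\ell(I)=\sum_{i\in I}i-\frac{n(n+1)}2$
\end{itemize}

\noindent Bershtein, Feigin and Merzon proved that, up to an overall power of $t$, the character of $\N^{n,m}_{\mu,\nu,\la}$ is:
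\begin{equation}\label{eqn:bfm}
\sum_{I\text{ admissible}}(-1)^{\ell(I)}\left[\sum_{(\sigma,\tau)\in S_n\times S_m}\frac{(-1)^{\ell(\sigma)+\ell(\tau)}\,t^{D(\sigma a^I|\tau b^I)}}{\prod_{k\geq1}(1-t^k)^{n+m}}\right]
\end{equation}
The sum over $I$ is \cite[Theorem 2]{BFM}, whose summation variables are the non-negative numbers among $\{m-n-\bar\la_i\}_{i\in I}$. The fully expanded sum is \cite[Theorem 3]{BFM}. They conjectured that their formulas are Euler characteristics of resolutions of $\N^{n,m}_{\mu,\nu,\la}$, just as the Weyl character formula is lifted by the resolution of \cite{BGG}.

Call $(a|b)$ \underline{dominant} if $a$ is strictly decreasing and $b$ is strictly increasing. In this case, let $\N_1(a)$ and $\N_2(b)$ be the simple modules with the same lowest $\ell$--weights as the two halves of \eqref{eqn:fab}. They are MacMahon modules of types $(n,0)$ and $(0,m)$.

\begin{theorem}\label{thm:main}
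For all $n,m,\mu,\nu,\la$, there is an exact sequence of graded $\U$--modules:
\begin{equation}\label{eqn:res 1}
\boxed{\dots\rightarrow C_1\rightarrow C_0\rightarrow\N^{n,m}_{\mu,\nu,\la}\rightarrow0,\qquad C_k=\bigoplus_{\ell(I)=k}\N_1(a^I)\otimes\N_2(b^I)}
\end{equation}
For every dominant $(a|b)$, there is a finite exact sequence of graded $\U$--modules:
\begin{equation}\label{eqn:res 2}
\dots\rightarrow C'_1\rightarrow C'_0\rightarrow\N_1(a)\otimes\N_2(b)\rightarrow0,\qquad C'_k=\bigoplus_{\ell(\sigma)+\ell(\tau)=k}\F(\sigma a|\tau b)
\end{equation}
Both statements also hold with all arrows, and the order of all tensor factors, reversed.
\end{theorem}

\noindent Thus \eqref{eqn:res 1} lifts the outer sum of \eqref{eqn:bfm} term by term, and \eqref{eqn:res 2} lifts the inner sum. This is the form in which we prove the conjecture. If there is only one admissible set (for instance if $nm=0$), we obtain a resolution of $\N^{n,m}_{\mu,\nu,\la}$ by direct sums of the modules \eqref{eqn:fab}. In general two steps are needed: Proposition \ref{prop:sharp} gives an example where the modules in the expanded sum cannot be arranged into a single resolution by direct sums.

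Theorem \ref{thm:main} follows from a more general statement. Let $\CO$ be the integral BGG category of the Lie superalgebra $\gl(n|m)$. It contains Verma modules $M(a|b)$, Kac modules $K(a|b)$ for dominant $(a|b)$, and simple tensor modules $V_\la$ (see Subsection \ref{sub:super}).

\begin{theorem}\label{thm:functor}
For all $\mu,\nu$, there is an exact additive functor $\Phi$ from $\CO$ to $\U$--modules such that:
$$
\Phi(M(a|b))\cong\F(a|b),\qquad\Phi(K(a|b))\cong\N_1(a)\otimes\N_2(b),\qquad\Phi(V_\la)\cong\N^{n,m}_{\mu,\nu,\la}
$$
\end{theorem}

\noindent The idea that $\gl(n|m)$ and the resolution of Cheng-Kwon-Lam \cite{CKL} should govern MacMahon modules is due to \cite{BFM}, where it is part of a conjectural equivalence of Kazhdan-Lusztig type. When $m=0$, the conformal counterpart of \eqref{eqn:res 2} is known from the theory of $W$--algebras at generic level (\cite{FF,AF}), and complexes of deformed screening operators were studied in \cite{JLMP,FJMOP}. We know of no earlier construction for general $n$ and $m$. We do not prove the equivalence proposed in \cite{BFM}, identify our differentials with screening operators, or give a separate lift of the determinantal form of \eqref{eqn:bfm}.

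To define $\Phi$, we apply the super version of the Arakawa-Suzuki functor \cite{AS}, induce to the double affine Hecke algebra, and let the rank go to infinity. The first of these operations was applied to BGG resolutions in \cite{Su}. Limits of such induced modules, with one growing row, appear in \cite{FFJMM} and \cite{BW}. The main difficulty is to recognize the limit of a Verma module, because $\F(a|b)$ is usually reducible and need not be cyclic or cocyclic. We deform both modules and compare them in codimension one, a method borrowed from \cite{AJS}.

\medskip

\noindent The paper is organized as follows:

\begin{itemize}[leftmargin=*]
\item in Section \ref{sec:fock}, we give a criterion for a module to be a tensor product of Fock modules

\item in Section \ref{sec:hecke}, we pass from $\gl(n|m)$ to $\U$ through Hecke algebras

\item in Section \ref{sec:proof}, we take the limit and prove Theorems \ref{thm:main} and \ref{thm:functor}

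\item in Section \ref{sec:sharp}, we show that the two steps of Theorem \ref{thm:main} cannot be merged

\item in Section \ref{sec:index}, we list our notation
\end{itemize}

\section{Fock Modules}\label{sec:fock}

\noindent This Section leads up to Proposition \ref{prop:recognize}, which characterizes tensor products of Fock modules in families.

\begin{itemize}[leftmargin=*]
\item in Subsections \ref{sub:algebra}--\ref{sub:coproduct}, we recall the algebra $\U$, its modules and its coproduct

\item in Subsections \ref{sub:singular} and \ref{sub:block}, we locate singular vectors in tensor products

\item in Subsection \ref{sub:families}, we let the spectral parameters vary
\end{itemize}

\subsection{}\label{sub:algebra}

We follow the conventions of \cite[Section 2]{FJMM2}, with the central element $C$ set to 1. Let $\kappa_l=\prod_{c=1}^3(1-q_c^l)$ and $g(z,w)=\prod_{c=1}^3(z-q_cw)$. The algebra $\U$ is generated by the coefficients of $e(z)=\sum_{k\in\Z}e_kz^{-k}$ and $f(z)=\sum_{k\in\Z}f_kz^{-k}$, commuting elements $\{h_l\}_{l\neq0}$ and an invertible central element $\psi_0$. Setting:
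$$
\psi^\pm(z)=\sum_{\pm k\geq0}\psi^\pm_kz^{-k}=\psi_0^{\pm1}\exp\Big(\sum_{l>0}\kappa_lh_{\pm l}z^{\mp l}\Big)
$$
the relations are:
\begin{gather}
[h_l,e_k]=-\frac{e_{k+l}}l,\qquad[h_l,f_k]=\frac{f_{k+l}}l\label{eqn:he}\\
\kappa_1[e_k,f_l]=\psi^+_{k+l}-\psi^-_{k+l}\label{eqn:ef}\\
g(z,w)e(z)e(w)+g(w,z)e(w)e(z)=0,\qquad[e_k,[e_{k-1},e_{k+1}]]=0\label{eqn:ee}\\
g(w,z)f(z)f(w)+g(z,w)f(w)f(z)=0,\qquad[f_k,[f_{k-1},f_{k+1}]]=0\label{eqn:ff}
\end{gather}
We fix square roots of $q_1,q_2$, and consider the following rational functions of $z$:
\begin{equation}\label{eqn:abg}
B_\chi=\frac{(z-q_1\chi)(z-q_2\chi)}{(z-\chi)(z-q_1q_2\chi)},\qquad A_\chi=\frac{B_{q_3\chi}}{B_\chi}=\prod_{c=1}^3\frac{z-q_c^{-1}\chi}{z-q_c\chi}
\end{equation}
and $G_c(\chi)=q_c^{-1/2}\frac{z-q_c\chi}{z-\chi}$ for $c\in\{1,2\}$. In group ring notation, the divisor of $B_\chi$ is $-(1-q_1)(1-q_2)\chi$. Since $\Z[\Gamma]$ is a domain, the $B_\chi$ are multiplicatively independent, and so are the $A_\chi$.

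\subsection{}\label{sub:modules}

We will work over various fields containing $\C$. Every $\U$--module $V$ below is a direct sum of finite-dimensional subspaces $V_\Psi$, on which $\psi^\pm(z)$ are the two expansions of one operator-valued rational function $\psi(z)$, with sole eigenvalue $\Psi$. The functions $\Psi$ are the \underline{$\ell$--weights} of $V$. Together with their multiplicities, they form its \underline{$\ell$--character}. We call $V$ \underline{thin} if all multiplicities are 1.

By \eqref{eqn:he}, the operators $e_k$ and $f_k$ send $V_\Psi$ to $\bigoplus_\chi V_{\Psi A_\chi}$ and $\bigoplus_\chi V_{\Psi/A_\chi}$, respectively. Denote their components by $e_k^\chi$ and $f_k^\chi$. For a rational function $F$ regular at $\chi$, put:
$$
e^\chi[F]=F(-\ad h_1)\,e_0^\chi,\qquad f^\chi[F]=F(\ad h_1)\,f_0^\chi
$$
(compare \cite{GT}), so that $e_k^\chi=e^\chi[z^k]$ and $f_k^\chi=f^\chi[z^k]$. The right-hand side of \eqref{eqn:ef} is the sum of the residues of $z^{k+l}\psi(z)\frac{dz}z$ away from $0$ and $\infty$. Taking components and separating the generalized exponentials $\chi^k$, we get:
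\begin{equation}\label{eqn:local}
\kappa_1\Big[e^\chi[F],f^{\chi'}[F']\Big]=\delta_{\chi,\chi'}\Res_{z=\chi}F(z)F'(z)\psi(z)\frac{dz}z
\end{equation}
In particular:
\begin{equation}\label{eqn:pole}
\text{if an $\ell$--weight $\Psi$ has a pole at $\chi$, then $\Psi A_\chi$ or $\Psi/A_\chi$ is an $\ell$--weight}
\end{equation}

Call $V$ \underline{positive} if its $\ell$--weights have the form $\Psi_0A_{\chi_1}\dots A_{\chi_d}$, where the lowest $\ell$--weight $\Psi_0$ has multiplicity 1, and if the grading by the degree $d$ has finite-dimensional pieces. A simple positive module is determined by $\Psi_0$, and it is a subquotient of any positive module with the same $\Psi_0$. Therefore:
\begin{equation}\label{eqn:same}
\text{a module with the $\ell$--character of a simple positive module $L$ is isomorphic to $L$}
\end{equation}
The anti-automorphism $e_k\leftrightarrow f_k$, $h_l\mapsto h_l$ makes $V^\vee=\bigoplus V_\Psi^*$ into a module with the same $\ell$--character as $V$. A \underline{singular vector} is an eigenvector of $\psi(z)$ killed by all $f_k$, and a \underline{singular covector} is a singular vector of $V^\vee$. If $V$ is positive, every non-zero submodule contains a singular vector, and every proper submodule is annihilated by a singular covector.

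\subsection{}\label{sub:examples}

For $c\in\{1,2\}$, the Fock module $\F_c(u)$ is thin, simple and positive, and has a basis $|\pi\rangle$ indexed by partitions (\cite{FFJMM}). View $\pi$ as a set of boxes $(x,y)\in\Z_{\geq0}^2$, and give such a box the weight $\chi=uq_{3-c}^xq_3^y$. The $\ell$--weight of $|\pi\rangle$ is:
\begin{equation}\label{eqn:fock}
\Psi_\pi=G_c(u)\prod_{\text{boxes}}A_\chi=q_c^{-1/2}\prod_{\text{addable}}\frac{z-q_c\chi}{z-\chi}\prod_{\text{removable}}\frac{z-q_c^{-1}\chi}{z-\chi}
\end{equation}
and the last expression has no cancellations. The operators $e_k$ and $f_k$ add and remove a box in all possible ways, with non-zero coefficients.

The module $\N^{n,m}_{\mu,\nu,\la}(v)$ is also thin, simple and positive (\cite{FJMM1}, see also \cite[Section 5]{BFM}). Its $\ell$--weights are:
\begin{equation}\label{eqn:macmahon}
\Psi_P=q_1^{-n/2}q_2^{-m/2}\,\frac{z-q_1^nq_2^mv}{z-v}\prod_{i,j\geq1}\prod_{k=1}^{P_{ij}}A_{vq_1^{i-1}q_2^{j-1}q_3^{k-1}}
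\end{equation}
for $P$ as in \eqref{eqn:pit}. The product telescopes along every infinite ray of boxes, and by definition one discards the factor at the far end of the ray.

\subsection{}\label{sub:coproduct}

Tensor products of positive modules are taken with respect to the coproduct called $\Delta^\perp$ in \cite{FJMM2}. This is the coproduct of the free field realization, and it is defined for all values of the spectral parameters. Writing $O(j)$ for a sum of tensors whose first factor has degree $\geq j$ (where $\deg e_k=1=-\deg f_k$), it satisfies:
\begin{align*}
&\Delta(f_0)=f_0\otimes1+\psi_0\otimes f_0&&\Delta(h_1)=h_1\otimes1+1\otimes h_1+\kappa_1e_1\otimes f_0+O(2)\\
&\Delta(e_0)=1\otimes e_0+e_0\otimes\psi_0^{-1}&&\Delta(h_{-1})=h_{-1}\otimes1+1\otimes h_{-1}+\kappa_1e_0\otimes f_{-1}+O(2)
\end{align*}
Let $f^+(z)=\sum_{k\geq0}f_kz^{-k}$ and $e^-(z)=\sum_{k\geq0}e_{-k}z^k$. Induction on $k$, using \eqref{eqn:he} and \eqref{eqn:ef}, gives:
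\begin{align}
&\Delta(f^+(z))=f^+(z)\otimes1+\psi^+(z)\otimes f^+(z)+O(1)\label{eqn:cop f}\\
&\Delta(e^-(z))=1\otimes e^-(z)+e^-(z)\otimes\psi^-(z)+O(2)\label{eqn:cop e}\\
&\Delta(\psi^\pm(z))=\psi^\pm(z)\otimes\psi^\pm(z)+O(1)\label{eqn:cop psi}
\end{align}
By \eqref{eqn:cop psi}, $\ell$--characters are multiplicative.

\subsection{}\label{sub:singular}

Consider a thin positive module, with eigenbasis $|\pi\rangle$ and $\ell$--weights $\Psi_\pi$. A non-zero matrix coefficient $\langle\pi'|f^+(z)|\pi\rangle$ is a multiple of $(1-\chi/z)^{-1}$, where $\Psi_\pi=\Psi_{\pi'}A_\chi$. For every $\pi$, choose a non-zero polynomial which clears the poles of $\Psi_\pi$, of $\langle\pi|f^+(z)$ and of $e^-(z)|\pi\rangle$, and let $Z_\pi$ be its product with $\Psi_\pi$. For a Fock module, we take $Z_\pi$ to be the numerator of \eqref{eqn:fock}. For a MacMahon module, we take $Z_\pi$ to have all its roots in $v\Gamma$.

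\begin{lemma}\label{lem:peel}
Let $V_1,\dots,V_s$ be thin positive modules, and let $w\in V_1\otimes\dots\otimes V_s$ be an eigenvector of $\psi(z)$. Suppose that $Q(z)f^+(z)w$ has no poles, for some polynomial $Q\neq0$. Then the $\ell$--weight of $w$ is $\prod_i\Psi_{\pi_i}$, for basis vectors $|\pi_i\rangle\in V_i$ such that:
$$
\text{every pole of }f^+(z)|\pi_j\rangle\text{ is a root of }Q\prod_{i<j}Z_{\pi_i},\qquad\forall j
$$
The same holds for covectors, with $e^-(z)$ in place of $f^+(z)$ and $i>j$ in place of $i<j$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Write $w=\sum|\pi\rangle\otimes w_\pi$ with $|\pi\rangle\in V_1$, and pick $\pi_1$ of minimal degree such that $w_{\pi_1}\neq0$. By \eqref{eqn:cop psi}, $w_{\pi_1}$ is an eigenvector of $\psi(z)$, and its $\ell$--weight is that of $w$ divided by $\Psi_{\pi_1}$. For any $\pi'$ of degree one less than $\pi_1$, formula \eqref{eqn:cop f} gives:
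\begin{align*}
&(\langle\pi'|\otimes1)f^+(z)w=\sum_\pi\langle\pi'|f^+(z)|\pi\rangle\,w_\pi\\
&(\langle\pi_1|\otimes1)f^+(z)w=\sum_\pi\langle\pi_1|f^+(z)|\pi\rangle\,w_\pi+\Psi_{\pi_1}f^+(z)w_{\pi_1}
\end{align*}
As $V_1$ is thin, the summands on the first line have distinct poles. Hence every pole of $f^+(z)|\pi_1\rangle$ is a root of $Q$. The second line shows that $QZ_{\pi_1}f^+(z)w_{\pi_1}$ has no poles, so the induction hypothesis applies to $w_{\pi_1}$. For covectors, expand in the last tensor factor and use \eqref{eqn:cop e}.
\end{proof}

\noindent In particular, take a tensor product of Fock or MacMahon modules whose spectral parameters lie in distinct cosets of $\Gamma$. It has no singular vectors or covectors of positive degree, so it is simple.

\subsection{}\label{sub:block}

Now let:
\begin{equation}\label{eqn:t}
T=\F_{c_1}(u_1)\otimes\dots\otimes\F_{c_s}(u_s),\qquad c_1,\dots,c_s\in\{1,2\}
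\end{equation}
Its $\ell$--weights are $\Psi_\bpi=\prod\Psi_{\pi_i}$, for tuples of partitions $\bpi$. Two tuples have the same $\ell$--weight precisely when they have the same multiset of box weights. For $i\neq j$, we write $i\rhd j$ if:
\begin{equation}\label{eqn:block}
q_{c_i}u_i=u_jq_{3-c_j}^xq_3^y\quad\text{for some }x,y\geq0,\text{ where }x=0\text{ if }c_i\neq c_j
\end{equation}
In this case, let $\rho$ be the tuple whose $j$--th partition is the rectangle with corner box $(x,y)$, and whose other partitions are empty. Let $\rho'$ be $\rho$ without the corner box.

Condition \eqref{eqn:block} says that $u_i/u_j$ equals $q_{3-c_j}^{x+1}q_3^{y+1}$ if $c_i=c_j$, and $q_{3-c_j}^{-1}q_3^y$ otherwise. It follows that $i\rhd j$ and $j\rhd i$ cannot both hold, and that $u_i$ is not the weight of a box of $\rho$.

\begin{lemma}\label{lem:subgeneric}
Suppose the cosets $u_k\Gamma$ are distinct, except for one pair $i<j$. If $T$ has a singular vector of positive degree, then $i\rhd j$. If $T$ has a singular covector of positive degree, then $j\rhd i$. In either case, its $\ell$--weight is $\Psi_\rho$.
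\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:peel} with $Q=1$ to a singular vector $w$ of $\ell$--weight $\Psi$. All the partitions other than $\pi_j$ are empty, and every removable box of $\pi_j$ has weight $\chi:=q_{c_i}u_i$. Thus $\pi_j$ is a rectangle, whose corner $(x,y)$ has weight $\chi$.

It remains to exclude the case $c_i\neq c_j$ and $x>0$. Put $p=q_{c_i}$. By \eqref{eqn:fock}, the zeroes of $\Psi_{\pi_j}$ are:
$$
u_jp^xq_3^{-1},\qquad u_jp^{-1}q_3^y,\qquad u_jp^{x+1}q_3^{y+1}
$$
None of them equals $u_i=u_jp^{x-1}q_3^y$, so $\Psi$ has a pole at $u_i$. At $\chi$, the zero of $G_{c_i}(u_i)$ cancels the pole of $\Psi_{\pi_j}$, so $\Psi A_{u_i}$ has a pole at $\chi$. The $\ell$--weights of the submodule $\U w$ are products of $\Psi$ with $A$'s. Applying \eqref{eqn:pole} twice to this submodule, we find that $\Psi A_{u_i}A_\chi$ is an $\ell$--weight of $T$. The corresponding tuple would have two boxes of weight $\chi$. But the $j$--th partition has at most one such box, and the other partitions have none.

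The case of covectors is the same argument, carried out in $T^\vee$.
\end{proof}

\noindent In the setting of the Lemma, suppose $i\rhd j$ or $j\rhd i$. A non-empty partition in the $k$--th factor has a box of weight $u_k$. Hence any tuple whose multiset of box weights is contained in that of $\rho$ is itself contained in $\rho$. So the tuples contained in $\rho$ have $\ell$--weights of multiplicity 1, and $\Psi_{\rho'}$ is the only $\ell$--weight of the form $\Psi_\rho/A_\chi$.

\subsection{}\label{sub:families}

Let $R=\C[[\e_1,\dots,\e_s]]$. We write $\K$ for its fraction field, and $\K_{ij}$ for the fraction field of $R/(\e_i-\e_j)$. Fix a logarithm of $q_2$, and consider \eqref{eqn:t} over $R$, with:
$$
u_k=u_k^0\,q_2^{\e_k},\qquad u_k^0\in\Gamma
$$
The relation $\rhd$ will refer to the points $u^0_k$.

\begin{proposition}\label{prop:recognize}
Let $L$ be a graded $\U$--module over $R$ whose graded pieces are free of finite rank. Assume that $L\otimes\K$ and $T\otimes\K$ have the same $\ell$--character, and that the following conditions hold in $L\otimes\K_{ij}$ for all $i<j$:

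\begin{itemize}[leftmargin=*]
\item if $i\rhd j$, the component of $f_0$ from $\Psi_\rho$ to $\Psi_{\rho'}$ is zero

\item if $j\rhd i$, the component of $e_0$ from $\Psi_{\rho'}$ to $\Psi_\rho$ is zero
\end{itemize}

\noindent Then $L\cong T$. Moreover, $T$ itself satisfies these conditions.
\end{proposition}

\begin{proof}
The module $T\otimes\K$ is simple. By \eqref{eqn:same}, we may identify it with $L\otimes\K$ in such a way that the lowest graded pieces of $T$ and $L$ coincide. A free $R$--module is the intersection of its localizations at height one primes. So it suffices to prove that $T_\fp=L_\fp$ for every such prime $\fp$. Over the residue field of $\fp$, the cosets $u_k\Gamma$ are distinct, except for the pair $i<j$ when $\fp=(\e_i-\e_j)$.

Suppose first that $\fp=(\e_i-\e_j)$, with $i\rhd j$ or $j\rhd i$. Build $\rho$ one box at a time. The $\ell$--weights along this chain have multiplicity 1 modulo $\fp$, so they cut out rank 1 direct summands of $T_\fp$ and $L_\fp$. Choose generators of these summands, and consider a step $\bpi\subset\bpi'$ which adds a box of weight $\chi$. By \eqref{eqn:local}, the product of the matrix coefficients of $e_0$ and $f_0$ for this step is:
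$$
-\kappa_1^{-1}\Res_{z=\chi}\Psi_\bpi\frac{dz}z
$$
By \eqref{eqn:fock} and \eqref{eqn:block}, this is a unit of $R_\fp$ at every step but the last, where it has valuation 1. Hence at the last step, exactly one of the two coefficients is a unit.

If $i\rhd j$, then $T\otimes\K_{ij}$ has no singular covector of positive degree by Lemma \ref{lem:subgeneric}, so in $T_\fp$ the unit is the coefficient of $e_0$. If $j\rhd i$, there is no singular vector of positive degree, so the unit is the coefficient of $f_0$. Thus $T$ satisfies the two conditions. As $L$ also satisfies them, the coefficients of $e_0$ along the chain have the same valuations in $T_\fp$ and in $L_\fp$. We conclude that the $\Psi_\rho$--summands of $T_\fp$ and $L_\fp$ coincide.

For an arbitrary $\fp$, let $X\subset T_\fp$ be the lowest graded piece, together with the $\Psi_\rho$--summand in the case just treated. It is a direct summand of both $T_\fp$ and $L_\fp$. By Lemmas \ref{lem:peel} and \ref{lem:subgeneric}, no singular covector of $T_\fp/\fp T_\fp$ annihilates $X$. By Nakayama's lemma, $X$ generates $T_\fp$, and so $T_\fp\subset L_\fp$. By the same Lemmas, every singular vector of $T_\fp/\fp T_\fp$ lies in $X/\fp X$. Hence the map $T_\fp/\fp T_\fp\rightarrow L_\fp/\fp L_\fp$ is injective. Comparing ranks in each degree gives $T_\fp=L_\fp$.
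\end{proof}

\begin{corollary}\label{cor:dual}
$T^\vee$ is isomorphic to the product \eqref{eqn:t} taken in the opposite order.
\end{corollary}

\begin{proof}
Duality exchanges the two conditions of Proposition \ref{prop:recognize}, and so does reversing the order of the factors.
\end{proof}

\section{Hecke Algebras}\label{sec:hecke}

\noindent Here we attach to a $\gl(n|m)$--module a sequence of $\U$--modules, indexed by a large integer $N$.

\begin{itemize}[leftmargin=*]
\item in Subsection \ref{sub:super}, we fix notation for $\gl(n|m)$ and deform its modules

\item in Subsection \ref{sub:as}, we pass to affine Hecke algebras

\item in Subsection \ref{sub:daha}, we pass to $\U$ and compute $\ell$--characters
\end{itemize}

\subsection{}\label{sub:super}

Let $\g=\gl(n|m)=\mathfrak n^-\oplus\fb$, where $\fb$ consists of upper triangular matrices. Let $V$ be the natural module, with basis $v_1,\dots,v_{n+m}$, of which the first $n$ vectors are even. The category $\CO$ consists of finitely generated, locally $\fb$--finite weight modules with integral weights, in which the parity of a vector is determined by its weight. We label a weight $\gamma$ by $(a|b)$, where:
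$$
a_i=\gamma_i-i+1,\qquad b_j=j-n-\gamma_{n+j}
$$
The dot action of $S_n\times S_m$ permutes the labels. Let $M(a|b)$ be the Verma module. For dominant $(a|b)$, the Kac module $K(a|b)$ is parabolically induced from the finite-dimensional simple $\gl_n\oplus\gl_m$--module with this highest weight. Finally, $V_\la$ is the simple summand of $V^{\otimes|\la|}$ attached to $\la$ by Schur-Sergeev duality (\cite{BR}). We treat each eigenvalue $d_0$ of the identity matrix separately, since $\CO$ splits accordingly.

From now on $s=n+m$, and $R$ denotes $\C[[\e_1,\dots,\e_s]]$ or one of its two quotients:
\begin{equation}\label{eqn:rings}
\C\quad(\text{all }\e_k=0),\qquad\C[[\e]]\quad(\e_1=\dots=\e_n=\e,\text{ all other }\e_k=0)
\end{equation}
Let $\fb$ act on $R$ by the character which adds $\e_i$ to $a_i$ and $\e_{n+j}$ to $b_j$. For a finite-dimensional $\fb$--module $E$ with an integral weight decomposition, we have the $\g$--module:
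\begin{equation}\label{eqn:induced}
U(\g)\otimes_{U(\fb)}(E\otimes R)
\end{equation}
We will use three kinds of modules: the modules \eqref{eqn:induced}, which include deformed Verma modules; the similarly deformed Kac modules over $\C[[\e]]$; and all objects of $\CO$, over $\C$. Each of them is a quotient of a module \eqref{eqn:induced}.

\subsection{}\label{sub:as}

Let $\Lambda$ be the Young diagram which is the union of $n$ rows of length $N$ and $m$ columns of length $N$. The highest weight of $V_\Lambda$ has labels $a_i=N+1-i$ and $b_j=j-N$. We denote this weight, deformed as above, also by $\Lambda$. Put $d=|\Lambda|-d_0$ and:
$$
\CA_N(M)=H_0\left(\mathfrak n^-,M\otimes V^{\otimes d}\right)_\Lambda
$$
Number the tensor factors $0,\dots,d$. As in \cite{AS}, the degenerate affine Hecke algebra acts on $\CA_N(M)$, through the signed permutations of $V^{\otimes d}$ and the operators:
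$$
x_k=\sum_{0\leq l<k}\Omega_{lk},\qquad\Omega=\sum_{\alpha,\beta}(-1)^{|\beta|}E_{\alpha\beta}\otimes E_{\beta\alpha}
$$
where $|\beta|$ is the parity of $v_\beta$.

We say that the cell $(i,j)$ of a skew diagram $\theta$ lies on the diagonal $j-i$. Let $\Sp(\theta)$ be the simple module with a basis of standard tableaux of shape $\theta$, on which $x_k$ acts by the diagonal of the entry $k$ (see \cite{R}). We denote parabolic induction by $\times$. Given $(a|b)$, define:

\begin{itemize}[leftmargin=*]
\item $\theta_i$ to be the row on the diagonals $a_i,a_i+1,\dots,N-i$, for $1\leq i\leq n$

\item $\theta_{n+j}$ to be the column on the diagonals $b_j-1,b_j-2,\dots,j-N$, for $1\leq j\leq m$
\end{itemize}

\noindent Over $R$, we add $\e_k$ to all the eigenvalues of the $x$'s on $\Sp(\theta_k)$.

\begin{proposition}\label{prop:as}
For large $N$, the functor $\CA_N$ is exact on $\CO$, and:
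\begin{equation}\label{eqn:as}
\CA_N(V_\la)\cong\Sp(\Lambda/\la),\qquad\CA_N(M(a|b))\cong\Sp(\theta_1)\times\dots\times\Sp(\theta_s)
\end{equation}
The second formula also holds over $R$.
\end{proposition}

\begin{proof}
The weight $\Lambda$ is typical and dominant. So it is the largest weight in the summand of $M\otimes V^{\otimes d}$ which has its central character (\cite{K}). Hence $\CA_N(M)$ is the $\Lambda$--weight space of this summand, and this is an exact functor of $M$.

The first formula is Schur-Sergeev duality, under which the $x_k$ become Jucys-Murphy elements. For the second, let $v_\gamma$ be the highest vector of $M(a|b)$. Then $\CA_N(M(a|b))$ is identified with the $(\Lambda-\gamma)$--weight space of $V^{\otimes d}$. As an $S_d$--module, it is induced from the line spanned by:
$$
w=v_\gamma\otimes v_{i_1}\otimes\dots\otimes v_{i_d},\qquad i_1\leq\dots\leq i_d
$$
where the index $\alpha$ occurs $|\theta_\alpha|$ times. The even factors of the Young subgroup act on $w$ trivially, and the odd ones act by the sign. Let $\alpha=i_k$. In $\Omega_{0k}w$, move the elements of $\mathfrak n^-$ from the factor $0$ to the other factors. This produces a scalar, minus the transpositions $(l\,k)$ with $i_l<\alpha$, and the latter cancel against the same terms in $x_k$. What remains is:
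$$
x_kw=\Big[(-1)^{|\alpha|}\big(\gamma_\alpha+\#\{l<k:i_l=\alpha\}\big)-\sum_{\beta<\alpha}(-1)^{|\beta|}\Big]w
$$
These scalars are the diagonals of $\theta_\alpha$ (plus $\e_\alpha$ over $R$), which proves the formula.
\end{proof}

\noindent Let $H_d$ be the affine Hecke algebra of $GL_d$ with parameter $q_2$ and commuting generators $Y_1,\dots,Y_d$. As $q_2$ is not a root of unity, Lusztig's isomorphism of completions \cite{L} turns finite-dimensional modules of the degenerate algebra with integer eigenvalues into $H_d$--modules on the same space, with $Y_k=q_2^{x_k}$. It commutes with parabolic induction and restriction, and it applies over the complete ring $R$. We henceforth regard $\CA_N(M)$ and $\Sp(\theta)$ as $H_d$--modules.

\subsection{}\label{sub:daha}

Let $\ddot H_d\supset H_d$ be the double affine Hecke algebra of $GL_d$ with Macdonald parameters $(q_3,q_2^{-1})$, and let $\mathbf e$ be the symmetrizer of the finite Hecke algebra. Our normalization is the following: in the polynomial representation, symmetric functions of the $Y$'s act on the Macdonald polynomial indexed by $t_1\geq\dots\geq t_d$ by evaluation at $Y_k=q_2^{k-1}q_3^{t_k}$. By \cite{SV} and \cite{S} (see also \cite{FFJMM}), there is a homomorphism:\footnote{It is stated there for indeterminate parameters. It specializes to ours because $\ddot H_d$ is free over the ring of parameters, and the images of the generators only have denominators $1-q_c^l$.}
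$$
\U\rightarrow\mathbf e\ddot H_d\mathbf e,\qquad\psi_0\mapsto\mathbf e,\qquad h_l\mapsto\frac{Y_1^l+\dots+Y_d^l}{l(1-q_3^l)}\,\mathbf e
$$
It sends $\psi^\pm(z)$ to the expansions of $\prod_kB_{Y_k}$. We obtain an exact functor from $H_d$--modules to $\U$--modules:
$$
\CS(W)=\mathbf e\,\ddot H_d\otimes_{H_d}W
$$
A \underline{filling} of a skew diagram assigns an integer height to each cell, so that the heights weakly decrease along rows and strictly decrease down columns. Its $\ell$--weight is the product of $B_{q_2^xq_3^t}$ over all cells, where $t$ is the height and $x$ is the diagonal (shifted by $\e_k$ when appropriate).

\begin{proposition}\label{prop:fillings}
The $\ell$--character of $\CS(\Sp(\theta))$ is the sum of the $\ell$--weights of all fillings of $\theta$. The $\ell$--character of $\CS(W\times W')$ is the product of those of $\CS(W)$ and $\CS(W')$.
\end{proposition}

\begin{proof}
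By the PBW theorem (\cite{C}), the $H_d$--module $\ddot H_d\otimes_{H_d}W$ has a Mackey filtration, indexed by the double cosets of $S_d$ in the extended affine Weyl group. These double cosets correspond to monotone sequences $t\in\Z^d$. The piece indexed by $t$ is obtained as follows: restrict $W$ to the parabolic subalgebra given by the level sets of $t$, multiply $Y_k$ by $q_3^{t_k}$, reorder the blocks and induce back. Its image under $\mathbf e$ is $\mathbf e_tW$, where $\mathbf e_t$ is the symmetrizer of the parabolic subalgebra. On this space, $\psi(z)$ acts by $\prod_kB_{q_3^{t_k}Y_k}$. Our normalization of the polynomial representation means that the sequences $t$ are weakly decreasing.

The restriction of $\Sp(\theta)$ is the sum over all ways to cut $\theta$ into consecutive skew diagrams. A skew module has an invariant vector precisely when its diagram has no two cells in one column, and this vector is then unique up to scalar. This proves the first statement. The second follows from the Mackey formula for restrictions of $W\times W'$, together with $\mathbf e(W\times W')\cong\mathbf eW\otimes\mathbf eW'$.
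\end{proof}

\noindent For all the modules $M$ listed in Subsection \ref{sub:super}, $\CA_N(M)$ is a free $R$--module of finite rank, because it is its own specialization at $\e_k=0$ tensored with $R$. Modulo the maximal ideal, the pieces of the filtration above have disjoint sets of $\ell$--weights. Hence $\CS(\CA_N(M))$ is a direct sum of free $R$--modules of finite rank, indexed by $\ell$--weights modulo the maximal ideal. The operators $e^\chi[F]$, $f^\chi[F]$ and formula \eqref{eqn:local} make sense for this decomposition, if we sum the residues at all poles congruent to $\chi$.

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:functor}}\label{sec:proof}

\noindent We now let $N$ go to infinity, while keeping the far ends of the rows and columns at heights prescribed by $\nu$ and $\mu$.

\begin{itemize}[leftmargin=*]
\item in Subsection \ref{sub:flat}, we describe the $\ell$--weights which survive in the limit

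\item in Subsection \ref{sub:limit}, we define $\Phi$ and compute it on $V_\la$

\item in Subsection \ref{sub:verma}, we compute $\Phi$ on Verma and Kac modules

\item in Subsection \ref{sub:end}, we deduce Theorem \ref{thm:main}
\end{itemize}

\subsection{}\label{sub:flat}

Write \eqref{eqn:fab} in the form \eqref{eqn:t}, and deform it as in Subsection \ref{sub:families}. The \underline{flat filling} of $\theta_1,\dots,\theta_s$ gives height $\bar\nu_i$ to every cell of $\theta_i$, and height $x+\bar\mu_j$ to the cell of $\theta_{n+j}$ on the diagonal $x$. Because:
$$
B_\chi=\frac{G_1(\chi)}{G_1(q_2\chi)}=\frac{G_2(\chi)}{G_2(q_1\chi)}
$$
its $\ell$--weight telescopes to $\ph_N\prod_kG_{c_k}(u_k)$, where:
\begin{equation}\label{eqn:phi}
\ph_N^{-1}=\prod_{i=1}^nG_1\left(q_2^{N+1-i}q_3^{\bar\nu_i}q_2^{\e_i}\right)\prod_{j=1}^mG_2\left(q_1^{N+1-j}q_3^{\bar\mu_j}q_2^{\e_{n+j}}\right)
\end{equation}
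Note that $\ph_N$ does not depend on $(a|b)$. Given a tuple of partitions $\bpi$, raise the $(x+1)$--th cell of $\theta_k$ by one for each box $(x,y)$ of $\pi_k$. For large $N$, this produces a filling of $\ell$--weight $\ph_N\Psi_\bpi$.

Similarly, a plane partition $P$ as in \eqref{eqn:pit} gives the filling of $\Lambda/\la$ with heights $P_{ij}-i+1$. The cell $(i,j)$ contributes $B_\chi$ with $\chi=q_1^{i-1}q_2^{j-1}q_3^{P_{ij}}$. For large $N$, the same telescoping shows that this filling has $\ell$--weight $\ph_N\Psi_P$, with $\Psi_P$ as in \eqref{eqn:macmahon}.

\begin{lemma}\label{lem:freeze}
Set all $\e_k=0$, and fix a rational function $\Psi$. For large $N$, the fillings of $\theta_1,\dots,\theta_s$ of $\ell$--weight $\ph_N\Psi$ are precisely those given by the tuples with $\Psi_\bpi=\Psi$. The same holds for $\Lambda/\la$ and the plane partitions with $\Psi_P=\Psi$.
\end{lemma}

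\begin{proof}
Encode a filling by $\sum_{\text{cells}}q_2^xq_3^t\in\Z[\Gamma]$. Take a filling of $\ell$--weight $\ph_N\Psi$, and subtract from its code that of the flat filling (in the second case, that of one fixed plane partition). The product of this difference with $(1-q_1)(1-q_2)$ is independent of $N$, and hence so is the difference itself.

Thus there is a number $x_0$, independent of $N$, with the following property. For $x\geq x_0$, the heights on the diagonal $x$ form the set $\{\bar\nu_i:i\leq n,\ N-i\geq x\}$. Only the first row reaches the diagonal $N-1$, so it ends at height $\bar\nu_1$. Heights weakly decrease along the row and $\bar\nu_1>\dots>\bar\nu_n$, so the first row has height $\bar\nu_1$ on all diagonals $x\geq x_0$. Discard this row and repeat the argument. We find that the $i$--th row has height $\bar\nu_i$ on these diagonals, for every $i$.

The same argument applies to the columns on the diagonals $x\leq-x_0$, with $t-x$ in place of the height $t$. So the filling comes from a tuple of partitions, respectively from a plane partition. Conversely, only finitely many of these have $\ell$--weight $\Psi$, and they all give fillings when $N$ is large.
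\end{proof}

\subsection{}\label{sub:limit}

Let $M$ be one of the modules listed in Subsection \ref{sub:super}. For $\Psi\in\C(z)$, let:
$$
M_N[\Psi]\subset\CS(\CA_N(M))
$$
be the summand whose $\ell$--weight is $\ph_N\Psi$ modulo the maximal ideal of $R$. For fixed $\Psi$ and large $N$, we claim that:

\begin{itemize}[leftmargin=*]
\item the rank of $M_N[\Psi]$ is at most the multiplicity of $\Psi$ in a finite direct sum of modules $\F(a|b)$, which only depends on $M$

\item on $M_N[\Psi]$, the operator $\psi(z)/\ph_N$ has a denominator independent of $N$, with roots in $\bigcup_kq_2^{\e_k}\Gamma$
\end{itemize}

\noindent Both properties pass to quotients and specializations, so it is enough to check them for \eqref{eqn:induced} over $\C[[\e_1,\dots,\e_s]]$. This module has a Verma flag, so the first property follows from \eqref{eqn:as}, Proposition \ref{prop:fillings} and Lemma \ref{lem:freeze}. Over $\K$, the Casimir element separates distinct highest weights, so the flag splits. Each Verma module gives a thin $\U$--module over $\K$. Hence $\psi(z)/\ph_N$ is diagonalizable on $M_N[\Psi]\otimes\K$, and its eigenvalues are finitely many fixed functions $\Psi_\bpi$. This proves the second property.

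We take the limit along a non-principal ultrafilter on the positive integers. The corresponding ultrapower of $\C$ is algebraically closed and has the cardinality of the continuum. So it is isomorphic to $\C$ over the countable field $k_0=\mathbb Q(q_1^{1/2},q_2^{1/2},\log q_2)$. Fixing an isomorphism, we obtain a homomorphism of $k_0$--algebras:
$$
\Lim:\prod_N\C\rightarrow\C
$$
which ignores finitely many terms of any sequence. Apply it coefficientwise to power series, and define:
\begin{equation}\label{eqn:def phi}
\Phi(M)=\bigoplus_\Psi\Big(\prod_NM_N[\Psi]\Big)\otimes_{\prod_NR}R
\end{equation}
Concretely, the $\Psi$--summand is free, and its rank is that of $M_N[\Psi]$ for all $N$ in some member of the ultrafilter. A sequence of linear maps has a limit, obtained by applying $\Lim$ to matrix entries. Exact sequences of free modules split, so Proposition \ref{prop:as} implies that $\Phi$ is exact on $\CO$. Moreover, $\Phi$ commutes with the specializations \eqref{eqn:rings}.

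\begin{proposition}\label{prop:action}
The following formulas make $\Phi(M)$ a $\U$--module, functorially in $M$:
$$
e_k=\sum_{\chi\in\Gamma}\Lim e^\chi[z^k],\qquad f_k=\sum_{\chi\in\Gamma}\Lim f^\chi\left[\frac{z^k}{\ph_N}\right],\qquad\psi(z)=\Lim\frac{\psi(z)}{\ph_N}
$$
\end{proposition}

\begin{proof}
For fixed $\chi$ and large $N$, the function $\ph_N$ is regular and invertible at $\chi$. By the first property above, the sums are finite on each summand of \eqref{eqn:def phi}. Relation \eqref{eqn:he} holds because dividing by $\ph_N$ only adds scalars to the $h_l$. Relation \eqref{eqn:ef} follows from \eqref{eqn:local}: by the second property, a fixed finite set of $\chi$'s accounts for all the poles of $\psi(z)/\ph_N$.

Each component of \eqref{eqn:ee} or \eqref{eqn:ff} between two given $\ell$--weights involves at most three values of $\chi$, and these do not depend on $N$. Hence \eqref{eqn:ee} passes to the limit. For \eqref{eqn:ff}, consider the linear map which sends $z_1^{k_1}\dots z_p^{k_p}$ to the given component of $f_{k_1}\dots f_{k_p}$. By \eqref{eqn:he}, it is linear over symmetric Laurent polynomials, if the $l$--th power sum acts on the target by $l\ad h_l$. Our modification of the $f$'s composes this map with the action of the symmetric function $\prod_i\ph_N(z_i)^{-1}$. It therefore preserves all relations among the $f$'s.
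\end{proof}

\noindent Characteristic polynomials with coefficients in $k_0[[\e_1,\dots,\e_s]]$ that do not depend on $N$ are unchanged by $\Lim$. So Lemma \ref{lem:freeze} shows that $\Phi(V_\la)$ has the $\ell$--character of $\N^{n,m}_{\mu,\nu,\la}$. By \eqref{eqn:same}:
\begin{equation}\label{eqn:tensor module}
\Phi(V_\la)\cong\N^{n,m}_{\mu,\nu,\la}
\end{equation}

\subsection{}\label{sub:verma}

The next two results complete the proof of Theorem \ref{thm:functor}.

\begin{proposition}\label{prop:verma}
We have $\Phi(M(a|b))\cong\F(a|b)$ over $\C[[\e_1,\dots,\e_s]]$, and hence over its quotients \eqref{eqn:rings}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:freeze}, the two sides have the same $\ell$--character over $\K$. We must check the two conditions of Proposition \ref{prop:recognize}. Fix $i<j$ with $i\rhd j$ or $j\rhd i$, and work over $\K_{ij}$ with $N$ large.

In each case below, $\theta_i$ and $\theta_j$ glue to a skew diagram $\theta$, and numbering first the cells of $\theta_i$ and then those of $\theta_j$ gives a standard tableau. Frobenius reciprocity gives a surjection $\Sp(\theta_i)\times\Sp(\theta_j)\twoheadrightarrow\Sp(\theta)$. Modules whose $Y$--eigenvalues lie in different cosets of $q_2^\Z$ commute under $\times$ (\cite{Z}). So we obtain a surjection:
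\begin{equation}\label{eqn:glue}
\CS(\CA_N(M(a|b)))\twoheadrightarrow\CS\Big(\Sp(\theta)\times\prod_{k\neq i,j}\Sp(\theta_k)\Big)
\end{equation}
The $\ell$--weights $\ph_N\Psi_\rho$ and $\ph_N\Psi_{\rho'}$ have multiplicity 1 on the left. By Proposition \ref{prop:fillings}, either of them lies in the kernel of \eqref{eqn:glue} if and only if its heights fail to be a filling of $\theta$. Substituting \eqref{eqn:fab} into \eqref{eqn:block} leaves the following cases:

\begin{itemize}[leftmargin=*]
\item \emph{Two rows.} Since $\bar\nu_i>\bar\nu_j$, we must have $i\rhd j$ and $a_i>a_j$. Place $\theta_j$ directly below $\theta_i$. The tuple $\rho$ raises the cells of $\theta_j$ on the diagonals $a_j,\dots,a_i-1$ to height $\bar\nu_i$. Among these, only the last lies below a cell of $\theta_i$. So $\rho$ violates the column condition, and $\rho'$ does not.

\item \emph{Two columns}, with $i=n+i'$ and $j=n+j'$. Since $\bar\mu_{i'}>\bar\mu_{j'}$, we must have $i\rhd j$ and $b_{i'}<b_{j'}$. Place $\theta_j$ directly to the right of $\theta_i$. The tuple $\rho$ raises the cells of $\theta_j$ on the diagonals $x=b_{j'}-1,\dots,b_{i'}$ to height $x+\bar\mu_{i'}$. Among these, only the last has a neighbor in $\theta_i$, whose height is $b_{i'}-1+\bar\mu_{i'}$. So $\rho$ violates the row condition, and $\rho'$ does not.

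\item \emph{A row and a column}, with $j=n+j'$. Then $a_i=b_{j'}$, and we hang $\theta_j$ below the first cell of $\theta_i$. In the flat filling, this cell is higher than the top cell of $\theta_j$ by:
$$
\delta=\bar\nu_i-\bar\mu_{j'}-a_i+1
$$
The only new condition imposed by $\theta$ is that this difference of heights be positive. If $\delta>0$, then $i\rhd j$, and $\rho$ raises the top cell of $\theta_j$ by $\delta$. So $\rho$ violates the condition, and $\rho'$ does not. If $\delta\leq0$, then $j\rhd i$, and $\rho$ raises the first cell of $\theta_i$ by $1-\delta$. So $\rho'$ violates the condition, and $\rho$ does not.
\end{itemize}

\noindent Thus if $i\rhd j$, the kernel of \eqref{eqn:glue} contains the line of $\rho$ but not that of $\rho'$, so all operators $f^\chi[F]$ have zero component from the former to the latter. If $j\rhd i$, the kernel contains the line of $\rho'$ but not that of $\rho$, so $e_0$ has zero component from $\rho'$ to $\rho$.

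Up to non-zero scalars, the projections onto these two lines are polynomials in the coefficients of $\psi(z)/\ph_N$. These polynomials are defined over $k_0[[\e_1,\dots,\e_s]]$ and are independent of $N$. So the vanishing just proved is a congruence of matrices modulo $\e_i-\e_j$, which is preserved by $\Lim$. These are the conditions of Proposition \ref{prop:recognize}.
\end{proof}

\begin{proposition}\label{prop:kac}
For dominant $(a|b)$, we have $\Phi(K(a|b))\cong\N_1(a)\otimes\N_2(b)$.
\end{proposition}

\begin{proof}
We first record what has been proved for $\gl(n|0)$. Adding a constant to all the $a_i$ only rescales the spectral parameters, so we may assume that $a$ labels a tensor module. Apply $\Phi$ to its BGG resolution, and use \eqref{eqn:tensor module} and Proposition \ref{prop:verma}. We find that $\N_1(a)$ is a MacMahon module and a quotient of $\F(a|)$. Its $\ell$--character is the alternating sum of those of the modules $\F(\sigma a|)$. The case of $\gl(0|m)$ gives the same statements for $\N_2(b)$.

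For general $n$ and $m$, we work over $\C[[\e]]$. Let $\N_1(a)_\e$ be $\N_1(a)$ with its spectral parameter multiplied by $q_2^\e$. The deformed module $\F(a|b)$ has two quotients which are free over $\C[[\e]]$:
\begin{equation}\label{eqn:two quotients}
\Phi(K(a|b))\qquad\text{and}\qquad\N_1(a)_\e\otimes\N_2(b)
\end{equation}
Inducing the BGG resolution for $\gl_n\oplus\gl_m$ gives a resolution of $K(a|b)$ with terms:
\begin{equation}\label{eqn:kac bgg}
\bigoplus_{\ell(\sigma)+\ell(\tau)=k}M(\sigma a|\tau b)
\end{equation}
As a complex of $\C[[\e]]$--modules, its image under $\CA_N$ is obtained from the undeformed one by extension of scalars, so it is exact. Hence the two modules \eqref{eqn:two quotients} have the same $\ell$--character over $\C((\e))$.

Over this field, the second module is simple by Lemma \ref{lem:peel}, so the two are isomorphic by \eqref{eqn:same}. Their lowest $\ell$--weight has multiplicity 1 in $\F(a|b)$, so the two quotient maps have the same kernel over $\C((\e))$. Both quotients are torsion-free, so the kernels agree over $\C[[\e]]$ as well. Now set $\e=0$.
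\end{proof}

\subsection{}\label{sub:end}

It remains to apply $\Phi$ to known resolutions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Theorem 5.1]{CKL}, $V_\la$ has a resolution with terms:
\begin{equation}\label{eqn:ckl}
\bigoplus_{\ell(I)=k}K(a^I|b^I)
\end{equation}
(this is trivial if $nm=0$). Let us translate their notation. Their summands are indexed by minimal coset representatives in $S_\infty$, that is, by $n$--element sets $I$, of length $\ell(I)$. The even labels are $\{\bar\la_i\}_{i\in I}$. The odd part of the highest weight is the transpose $\xi'$ of the partition $\xi$ defined by $\{\bar\xi_k-n\}_{k\geq1}=\{\bar\la_i\}_{i\notin I}$. A summand is kept precisely when $\xi_1\leq m$, which means that $I$ is admissible. Since $\{\bar\xi_k\}$ and $\{j-\xi'_j\}$ are complementary subsets of $\Z$, the odd labels are $b^I$.

Applying $\Phi$ to \eqref{eqn:ckl} and \eqref{eqn:kac bgg} gives \eqref{eqn:res 1} and \eqref{eqn:res 2}. The $\ell$--weight of a filling determines the sum of its heights, and multiplication by $A_\chi$ raises this sum by one. For the flat filling, the sum equals $D(a|b)$ plus a constant independent of $(a|b)$. Since all maps preserve $\ell$--weights, they preserve the grading \eqref{eqn:degree}.

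For the last statement, we apply the duality $\vee$. It fixes $\N^{n,m}_{\mu,\nu,\la}$ by \eqref{eqn:same}, and it reverses the factors of $\F(a|b)$ by Corollary \ref{cor:dual}. Over $\C[[\e]]$, the same Corollary embeds both:
$$
\left(\N_1(a)_\e\otimes\N_2(b)\right)^\vee\qquad\text{and}\qquad\N_2(b)\otimes\N_1(a)_\e
$$
in the reversed product of Fock modules, with free cokernels. Over $\C((\e))$, both are simple and contain the lowest vector. Hence they coincide, and we may set $\e=0$.
\end{proof}

\section{The two steps cannot be merged}\label{sec:sharp}

\noindent Applying $\Phi$ to the standard resolution $U(\g)\otimes_{U(\fb)}(\wedge^\bullet(\g/\fb)\otimes V_\la)$ gives a single, non-minimal, resolution of $\N^{n,m}_{\mu,\nu,\la}$ whose terms are filtered by the modules \eqref{eqn:fab}. One cannot ask for direct sums of exactly the modules in \eqref{eqn:bfm}. The following is a toroidal counterpart of \cite[Example 5.1]{CKL}.

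\begin{proposition}\label{prop:sharp}
The module $\N=\N^{1,2}_{\emptyset,\emptyset,(1)}$ has no left or right resolution by direct sums of the modules $\F(\sigma a^I|\tau b^I)$ in which each of them occurs exactly once. This remains true if the tensor factors of each of them may be reordered.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:dual}, it suffices to rule out a resolution $\dots\rightarrow C_1\rightarrow C_0\rightarrow\N\rightarrow0$. The labels which occur are $(1|0,1)$ with $D=-1$, then $(1|1,0)$ with $D=0$, and $(y|y,0)$, $(y|0,y)$ for $y<0$, all with $D\geq1$. The first module is a tensor product $T$ of:
$$
\F_1(q_2),\qquad\F_2(q_1),\qquad\F_2(q_1q_2)
$$
in some order. It is the only one which contains the lowest $\ell$--weight $\Psi$ of $\N$. So it is a summand of $C_0$, and it maps onto $\N$. The $\ell$--weights:
$$
\Psi'=\Psi A_{q_2}A_{q_1q_2},\qquad\Psi''=\Psi A_{q_1}A_{q_1q_2}
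$$
have multiplicity 1 in $T$, each coming from a tuple with one box in two different factors. Neither occurs in $\N$, because $P_{22}>0$ requires both $P_{12}>0$ and $P_{21}>0$. Let $w',w''\in T$ be the corresponding eigenvectors.

The $\ell$--weight $\Psi A_{q_2}$ has multiplicity 1 in both $T$ and $\N$. As $w'$ maps to zero, $f^+(z)w'$ has no component of this $\ell$--weight, so Lemma \ref{lem:peel} applies to $w'$ with $Q=z-q_2$. The polynomial $Z_\square$ of $\F_1(q_2)$ has the roots $q_2/q_c$ for $c\in\{1,2,3\}$, none of which is $q_1q_2$. It follows that $\F_2(q_1)$ precedes $\F_2(q_1q_2)$ in $T$. But $q_1$ is not a root of the polynomial $Z_\emptyset$ of $\F_1(q_2)$. So Lemma \ref{lem:peel} shows that $w''$ is not singular.

On the other hand, $w''$ is the image of a vector of $C_1$ of $\ell$--weight $\Psi''$ and degree $1$. The module labeled $(1|1,0)$ has lowest $\ell$--weight $\Psi A_{q_1q_2}$ and spectral parameters $q_2,1,q_1^2q_2$, so it does not contain $\Psi''$. In the remaining modules, all vectors of degree $1$ are killed by the $f_k$. Hence $w''$ is singular, a contradiction.
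\end{proof}

\section{Index of notations}\label{sec:index}

\noindent $\bar\la_i$, $\F(a|b)$, $D(a|b)$, $a^I$, $b^I$, $\ell(I)$, $\N_1(a)$, $\N_2(b)$ \hfill Introduction

\noindent $A_\chi$, $B_\chi$, $G_c(\chi)$ \hfill Subsection \ref{sub:algebra}

\noindent $e^\chi[F]$, $f^\chi[F]$, $V^\vee$, thin, positive, singular \hfill Subsection \ref{sub:modules}

\noindent $\Psi_\pi$, $\Psi_P$ \hfill \eqref{eqn:fock}, \eqref{eqn:macmahon}

\noindent $Z_\pi$ \hfill Subsection \ref{sub:singular}

\noindent $i\rhd j$, $\rho$, $\rho'$ \hfill Subsection \ref{sub:block}

\noindent $\K$, $\K_{ij}$ \hfill Subsection \ref{sub:families}

\noindent $M(a|b)$, $K(a|b)$, $V_\la$ \hfill Subsection \ref{sub:super}

\noindent $\Lambda$, $\CA_N$, $\Sp(\theta)$, $\theta_k$ \hfill Subsection \ref{sub:as}

\noindent $\CS$, filling \hfill Subsection \ref{sub:daha}

\noindent $\ph_N$, $\Phi$ \hfill \eqref{eqn:phi}, \eqref{eqn:def phi}

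\end{document}
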